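\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\P{\mathcal{P}}
\def\G{\mathcal{G}}

\title{Finding Maximum Edge-Disjoint $T$-Paths in $O(m^{3/2})$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a multigraph with $m$ edges and a set $T$ of terminals, Mader's edge-disjoint $T$-paths problem asks for as many edge-disjoint paths as possible, each joining two different terminals. Iwata and Yokoi solved it in $O(m^2)$ time by adding one path at a time.

We give a deterministic combinatorial algorithm that runs in $O(m^{3/2})$ time. It maps the vertices to a star-shaped tree and uses only paths that follow geodesics of the tree. This turns the condition that a path has different ends into a local one, so that many augmentations can be made at once in an ordinary matching instance. After $r$ phases, each of linear time, the solution is within $O(m/r)$ of the optimum.

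We also show that maximum matching in general graphs reduces to the problem in linear time. On sparse graphs, our bound equals the Micali--Vazirani bound for that special case.
\end{abstract}

\section{Introduction}
Consider a loopless multigraph $G=(V,E)$ with $n$ vertices and $m$ edges, together with a set $T\subseteq V$ of terminals. The vertices outside $T$ are called \emph{inner}. A \emph{$T$-path} joins two different terminals through inner vertices only. We write $\nu(G)$ for the largest number of edge-disjoint $T$-paths. Cherkassky~\cite{Che77} and Lov\'asz~\cite{Lov76} determined $\nu(G)$ when all inner vertices have even degree, and Mader~\cite{Mad78} found a min-max formula for arbitrary graphs.

Polynomial algorithms come from applying linear matroid parity to the line graph \cite{Lov80,Sch03}. This route takes $O(m^\omega)$ time with randomization \cite{CLL14}, where $\omega$ is the matrix multiplication exponent. Recent deterministic algorithms for linear matroid parity \cite{HI26} and for Mader's vertex-disjoint paths problem \cite{IK24} do not give a subquadratic bound either. Iwata and Yokoi~\cite{IY} worked in $G$ directly. They showed that one more path can be found in $O(m)$ time, which gives $O(m^2)$ time in total. One can also delete at most $n$ edges to make all inner degrees even, solve that case by the algorithm of \cite{IKN98}, and then augment at most $n$ times. This takes $O(nm\log|T|)$ time, which is still quadratic on sparse graphs. We know of no earlier bound of the form $O(m^{2-c})$ with $c>0$.

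In this paper, we obtain such a bound.

\begin{theorem}\label{thm:main}
A maximum family of edge-disjoint $T$-paths in a multigraph with $m$ edges can be found deterministically in $O(m^{3/2})$ time.
\end{theorem}

The main work lies in an approximation algorithm with linear dependence on the accuracy.

\begin{theorem}\label{thm:approx}
For every $0<\varepsilon\le 1$, a family of at least $\nu(G)-\varepsilon m$ edge-disjoint $T$-paths can be found deterministically in $O(m/\varepsilon)$ time.
\end{theorem}

Theorem~\ref{thm:main} follows by taking $\varepsilon=m^{-1/2}$ and finding the missing paths with the procedure of \cite{IY}. It extends the $O(m^{3/2})$ bound for two terminals \cite{ET75} to any number of terminals.

The algorithm combines several earlier ideas. Duality with odd-set constraints for minimum cost edge-disjoint $T$-paths is due to Karzanov~\cite{Kar97}; see also \cite{KPS06}. Potentials with values in a tree are used by Hirai and Pap~\cite{HP14} for this problem and by Hirai~\cite{Hir15} for dual descent algorithms for multiflows. The odd-set constraints go back to Edmonds and Johnson~\cite{EJ73}. Relaxing complementary slackness so that a maximal set of augmenting paths suffices in each phase is the method of Gabow and Tarjan~\cite{GT91} and Duan and Pettie~\cite{DP14}. Stopping after $\sqrt m$ phases follows Hopcroft and Karp~\cite{HK73}. Our contribution is a primal-dual scheme for Mader's problem in which a whole phase, including the update of the potential and of the odd sets, is read off from one unweighted matching instance of linear size.

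We also show that the problem contains maximum matching in general graphs, by a linear-time reduction. Hence an $o(m^{3/2})$ algorithm would improve on the Micali--Vazirani bound \cite{MV80} for sparse graphs. Recent preprints give faster randomized matching algorithms, with running times $n^{2+o(1)}$ \cite{LLZ26} and $m^{1+o(1)}$ \cite{OAI26}. In view of these, the natural goal for Mader's problem is $m^{1+o(1)}$ time. We do not reach that goal, and we do not use these results. Our phases already take linear time, so a further improvement along our lines would have to reduce their number.

\smallskip
Section~\ref{sec:known} states the results we rely on, and Section~\ref{sec:motivation} explains the design of the algorithm. Section~\ref{sec:degree} reduces the problem to graphs whose inner vertices have degree at most three. Section~\ref{sec:state} introduces potentials and blossoms, and Section~\ref{sec:phase} describes and analyzes one phase. In Section~\ref{sec:extract}, we extract the paths and bound their distance from the optimum. Section~\ref{sec:time} analyzes the running time, and Section~\ref{sec:matching} gives the reduction from matching.

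\section{Known Results}\label{sec:known}
We assume that $|T|\ge2$ and that no vertex is isolated, so $n\le 2m$. Running times refer to the word RAM. For $X\subseteq V$, let $\delta(X)$ be the set of edges with exactly one end in $X$. For a function $f$ on edges and an edge set $Y$, put $f(Y)=\sum_{e\in Y}f(e)$. For $s\in T$, let $\lambda_G(s)$ be the minimum of $|\delta(X)|$ over all $X$ with $X\cap T=\{s\}$.

\begin{theorem}[Cherkassky~\cite{Che77}, Lov\'asz~\cite{Lov76}]\label{thm:CL}
If every inner vertex has even degree, then $\nu(G)=\frac12\sum_{s\in T}\lambda_G(s)$.
\end{theorem}

\begin{theorem}[Iwata and Yokoi~\cite{IY}]\label{thm:IY}
Given a family $\P$ of edge-disjoint $T$-paths, one can in $O(m)$ time either find $|\P|+1$ edge-disjoint $T$-paths or certify that $|\P|=\nu(G)$.
\end{theorem}

We need two facts on matchings. In a graph $\G$, let $D$ be the set of vertices missed by some maximum matching, $A$ the set of vertices outside $D$ with a neighbor in $D$, and $C$ the set of remaining vertices. The connected components of $\G[D]$ are called \emph{$D$-components}.

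\begin{theorem}[Gallai--Edmonds; see {\cite[Theorem 3.2.1]{LP86}}]\label{thm:GE}
The following hold.
\begin{itemize}
\item[\rm(G1)] For every $D$-component $Q$ and every $x\in Q$, the graph $Q-x$ has a perfect matching.
\item[\rm(G2)] Every maximum matching matches all but one vertex of each $D$-component within that component, matches $A$ into distinct $D$-components, and matches $C$ perfectly within itself.
\item[\rm(G3)] Every nonempty $A'\subseteq A$ has neighbors in at least $|A'|+1$ different $D$-components.
\end{itemize}
\end{theorem}

By (G1), a $D$-component with more than one vertex has minimum degree at least two.

\begin{theorem}[Gabow and Tarjan~\cite{GT85}, {\cite[Section 8]{GT91}}; see also \cite{Gab17}]\label{thm:GT}
Given a graph and a matching, an inclusionwise maximal set of vertex-disjoint augmenting paths can be found in linear time. If the matching is maximum, then $(D,A,C)$ can be found in linear time.
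\end{theorem}

\section{Motivation of the Algorithm Design}\label{sec:motivation}
If the two ends of a path were allowed to coincide, we would face a matching problem, since it would suffice to pair up the used edges at every inner vertex. The requirement of different ends is not local. Iwata and Yokoi enforce it by writing the two terminals of each path on its edges. These labels change after every augmentation, and two augmentations that are valid separately may together lead a path back to its starting terminal.

We use a geometric condition instead. Take a star with one ray for each terminal, put each terminal on its own ray at distance $r$ from the center, and put the inner vertices anywhere on the star. Suppose that at each inner vertex of a path, its two edges leave in different directions. Then the path follows a geodesic, so it cannot return to its start. This condition is local, and it does not change during augmentation.

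The positions of the vertices serve as dual variables. We give each edge a constant cost, and we use an edge when its length on the star exceeds that cost. The cost keeps the used edges long enough to have a direction. Each path has length $2r$, while all costs together amount to $O(m)$. This is the source of the error bound $O(m/r)$.

Parity requires more dual variables. For example, a vertex joined to three different terminals cannot use all three edges, wherever it is placed. We record such obstructions as blossoms, which adjust the weights of their boundary edges. As a result, an edge of length zero may be used after all, and such an edge has no direction. We show that a blossom at one of its ends can then always route the path so that it does not turn back. This choice is postponed to the end of the algorithm.

\section{Reduction to Degree Three}\label{sec:degree}
\begin{lemma}\label{lem:degree}
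In $O(m)$ time one can construct a multigraph $G'$ with $O(m)$ edges and the same terminals such that every inner vertex has degree at most three, no edge joins two terminals, and $\nu(G')=\nu(G)$. Any family of edge-disjoint $T$-paths in $G'$ yields one of the same size in $G$ in $O(m)$ time.
\end{lemma}
\begin{proof}
First subdivide every edge between two terminals. We then replace inner vertices by graphs, in two stages. Contracting these graphs turns a $T$-path into a trail between different terminals, which can be shortened to a $T$-path in linear time. So it suffices to show that neither stage decreases $\nu$.

In the first stage, let $v$ be an inner vertex of degree $d\ge4$ and put $q=\lceil\sqrt d\,\rceil$. The Margulis--Gabber--Galil graph is an explicit $8$-regular multigraph on $q^2$ vertices with second eigenvalue at most $5\sqrt2$ \cite[Theorem 8.2]{HLW06}. Its edge expansion is therefore at least $(8-5\sqrt2)/2>1/4$. Delete its loops and take four copies of each other edge. In the resulting graph $\Lambda_v$, all degrees are even, and every set $S$ of at most $q^2/2$ vertices is left by at least $|S|$ edges. Add a new path $R_v$ through all vertices of $\Lambda_v$. Replace $v$ by $\Lambda_v\cup R_v$, attaching the $d$ edges of $v$ to distinct vertices.

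Let $H$ be the union of $\nu(G)$ edge-disjoint $T$-paths before this stage. Form $H'$ from $H$ by adding every $\Lambda_v$, together with disjoint subpaths of $R_v$ that pair up the vertices at which edges of $H$ are attached. All inner degrees in $H'$ are even. If a cut of $H'$ splits some $\Lambda_v$, move the smaller part $S$ to the other side. This removes at least $|S|$ edges from the cut and adds at most $|S|$. Hence $\lambda_{H'}(s)\ge\lambda_H(s)$ for all $s\in T$, and Theorem~\ref{thm:CL} gives $\nu(H')\ge\nu(H)$.

The inner degrees are now at most $35$. In the second stage, consider an inner vertex with edges $e_1,\dots,e_d$, where $d\ge4$. Replace it by $d$ disjoint paths, the $i$th having vertices $(i,j)$ for $j\ne i$. Attach $e_i$ to an end of the $i$th path, and join $(i,j)$ to $(j,i)$ for all $i<j$. Any disjoint pairs $\{e_i,e_j\}$ can be connected simultaneously, each along its own two paths and the edge between them. So $\nu$ does not decrease.
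\end{proof}

In Sections~\ref{sec:state}--\ref{sec:extract}, we assume that $G$ itself has the form given by Lemma~\ref{lem:degree}.

\section{Potentials and Blossoms}\label{sec:state}
Let $\Sigma$ be the infinite tree whose points are the pairs $(s,h)$ with $s\in T$ and $h\in\{0,1,2,\dots\}$. Here $(s,h)$ is adjacent to $(s,h+1)$, and all points $(s,0)$ are identified. We call $h$ the \emph{height}. A \emph{potential} is a map $p:V\to\Sigma$.

The \emph{length} $\ell(e)$ of an edge $e=uv$ is the distance between $p(u)$ and $p(v)$. The edge is \emph{flat} if $\ell(e)=0$. Otherwise, its \emph{direction at $u$} is the neighbor of $p(u)$ that is closer to $p(v)$. Two edges at a vertex are \emph{compatible} if at least one is flat or their directions at that vertex differ. When we say that a direction is unchanged, we include the case of an edge that remains flat.

The algorithm keeps a rooted forest whose leaves are the inner vertices. Its other members are called \emph{blossoms}. We identify a blossom with the set of leaves below it. A blossom may have only one child, so different blossoms may be equal as sets. An inner vertex that lies in no blossom is \emph{free}. The roots of the forest, namely the free vertices and the maximal blossoms, are called \emph{nodes}. An edge is \emph{external} if no blossom contains both of its ends. For a blossom $B$, let $E_B$ be the set of edges that join different children of $B$.

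Each blossom $B$ has a fixed set $F_B\subseteq\delta(B)$. Put $\sigma_B(e)=-1$ for $e\in F_B$, $\sigma_B(e)=1$ for $e\in\delta(B)\setminus F_B$, and $\sigma_B(e)=0$ for all other edges. The \emph{weight} of an edge is
\begin{equation}\label{eq:w}
w(e)=\ell(e)-5+\sum_B\sigma_B(e).
\end{equation}
We use three conditions on an edge set $Y$.
\begin{itemize}
\item $Y$ \emph{respects} an edge $e$ if either $e\in Y$ and $w(e)\ge-2$, or $e\notin Y$ and $w(e)\le2$.
\item $Y$ \emph{fits} an inner vertex $v$ if $Y\cap\delta(v)$ is empty or consists of two compatible edges.
\item $Y$ \emph{fits} a blossom $B$ if $(Y\cap\delta(B))\triangle F_B$ consists of exactly one edge. This edge is the \emph{base} of $B$.
\end{itemize}

Let $B$ be a blossom and $e\in\delta(B)$. A \emph{filling of $B$ for $e$} is a set $I\subseteq E_B$ that respects all edges of $E_B$ and for which $I\cup(F_B\triangle\{e\})$ fits all children of $B$. Suppose that $e\notin F_B$, that the end $v$ of $e$ in $B$ is itself a child of $B$, and that $\beta$ is a neighbor of $p(v)$. Then a \emph{$\beta$-filling} is defined in the same way, except that $e$ is treated as a nonflat edge with direction $\beta$ at $v$. A $\beta$-filling is a filling if $e$ is flat or really has direction $\beta$.

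We call $B$ \emph{critical} if it has a filling for every $e\in\delta(B)$ and, whenever $\beta$-fillings are defined for $e$, one for every $\beta$. This property depends only on the weights in $E_B$ and on the directions of the edges of $E_B\cup F_B$ at their ends in $B$.

The algorithm maintains the potential, the forest, and a set $H$ of external edges. After $r$ phases, they satisfy the following invariants.
\begin{itemize}
\item[(I1)] $p(s)=(s,r)$ for all $s\in T$. Every vertex has height at most $r$ and lies in at most $r$ blossoms. A vertex that lies in a blossom has height less than $r$.
\item[(I2)] $H$ fits all nodes and respects all external edges. Every edge of $H$ incident to $T$ has weight at least $1$.
\item[(I3)] If a blossom $B'$ is a child of $B$, then $F_B$ and $F_{B'}$ agree on $\delta(B)\cap\delta(B')$. For every blossom $B$, all edges of $F_B$ have weight at least $-2$.
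\item[(I4)] Every blossom is critical.
\end{itemize}
Initially $r=0$, all vertices have height zero, there are no blossoms, and $H=\emptyset$. The invariants hold because $w\equiv-5$.

For $e=uv$, let $z_u$ be the number of blossoms that contain $u$ but not $v$, and define $z_v$ symmetrically. By (I3), the edge $e$ belongs to $F_B$ for all of those $z_u$ blossoms or for none of them. Thus
\begin{equation}\label{eq:z}
w(e)=\ell(e)-5\pm z_u\pm z_v,
\end{equation}
where the sign of $z_u$ is negative in the former case, and likewise for $z_v$.

\section{A Phase of the Algorithm}\label{sec:phase}
\subsection{The Auxiliary Graph}
An external edge $e$ is \emph{eligible} if either $e\notin H$ and $w(e)\ge1$, or $e\in H$ and $w(e)\le-1$. By (I2), eligible edges satisfy $|w(e)|\le2$, and no edge of $H$ incident to $T$ is eligible.

We define a graph $\G$ with one \emph{gadget} for each node. Every external edge that is eligible or belongs to $H$ has a \emph{port} in the gadget of each node containing one of its ends. Thus such an edge has one port if it is incident to $T$, and two otherwise. If an eligible edge has two ports, they are joined by an edge of $\G$ called its \emph{link}. The gadgets are completed as follows.
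\begin{itemize}
\item At a free vertex, two ports are adjacent if their edges are compatible.
\item A maximal blossom $B$ has one further vertex, its \emph{hub}, which is adjacent to the ports of edges outside $F_B$. In addition, each $e\in F_B$ has a vertex called its \emph{relay}. The relay is adjacent to the hub, and to the port of $e$ at $B$ if that port exists.
\end{itemize}

The set $H$ determines a matching $M$ in $\G$. It contains the links of all edges outside $H$. At a free vertex, it joins the ports of the two edges of $H$, if there are any. At a blossom $B$, it joins the port and the relay of each edge of $F_B\cap H$. It joins the hub to the relay of the base if the base is in $F_B$, and to the port of the base otherwise. The exposed vertices are exactly the ports of the eligible edges incident to $T$.

Conversely, take any matching that covers all vertices covered by $M$, and consider the edges of $G$ whose ports are matched within their gadgets. This set differs from $H$ only in eligible edges. It fits each free vertex, because such a gadget has at most three ports. It fits each maximal blossom, because the mate of the hub specifies the base and every relay not matched to the hub is matched to its port.

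\subsection{Algorithm Description}
We call a $D$-component of $\G$ \emph{essential} if it has more than one vertex, or consists of a hub, or consists of the port of a flat edge at a free vertex. A node is an \emph{owner} of a $D$-component if its gadget meets that component. To \emph{dissolve} a maximal blossom is to delete it from the forest, so that its children become nodes, and to add to $H$ a filling for its base. One phase consists of three steps.

\begin{enumerate}
\item Construct $\G$ and $M$. Augment $M$ along a maximal set of vertex-disjoint augmenting paths, and update $H$ accordingly.
\item Construct $\G$ and $M$ for the new $H$, and compute $(D,A,C)$.
\item Make the following changes, all determined by the outcome of Step~2.
\begin{enumerate}
\item For each essential $D$-component, create a blossom $K$ whose children are its owners. Let $F_K$ consist of the edges of $\delta(K)$ that have a port in $D$ at a child of $K$. Remove $E_K$ from $H$.
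\item If a free vertex $v$ has a port in $D$ but owns no essential component, move $p(v)$ to the direction at $v$ of the edge of that port.
\item Move each terminal $s$ from $(s,r)$ to $(s,r+1)$.
\item Dissolve every old maximal blossom whose hub is in $A$ or whose base has no port. The fillings are taken with respect to the new potential.
\end{enumerate}
\end{enumerate}

The move in Step~3(b) is well defined. Indeed, the ports of $v$ in $D$ form singleton components and belong to nonflat edges. They are pairwise nonadjacent, so their edges have a common direction. We shall see that no node is an owner of two essential components and that no such owner is dissolved.

\subsection{Augmentation}
In Step~1, every edge added to $H$ has weight at least $1$, and every edge removed has weight at most $-1$. Hence (I2) is preserved, and all these edges become ineligible. The other invariants do not involve $H$.

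\begin{lemma}\label{lem:block}
The matching $M$ in Step~2 is a maximum matching of $\G$.
\end{lemma}
\begin{proof}
The new graph arises from the old one by deleting the links of the added edges and the ports of the removed edges. Suppose it has an augmenting path $R$. By maximality, $R$ meets one of the paths used in Step~1. Hence $R$ contains an edge $xy$ that entered the matching in Step~1. This edge is not a link, since newly matched links have been deleted. Both $x$ and $y$ are internal vertices of $R$. So each has another neighbor on $R$, and these two neighbors are distinct.

Suppose $xy$ lies in the gadget of a blossom. If it is incident to a port, that port belongs to an added edge. Otherwise it joins the hub to the relay of a removed edge. The port in the first case and the relay in the second case now have degree one, a contradiction.

Suppose $xy$ lies in the gadget of a free vertex. If the edges of both ports were added, then neither port has a link, and the third port is the only other neighbor that either can have. Otherwise, say, only the edge of $x$ was added. Then the former mate of $y$ has been deleted, and $x$ has degree one. Both cases are contradictions.
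\end{proof}

From now on, $\G$ and $M$ are those of Step~2. In particular, (G2) applies to $M$.

\subsection{New Blossoms}
Fix an essential $D$-component $Q$.

\begin{lemma}\label{lem:owner}
The owners of $Q$ have the following properties.
\begin{itemize}
\item[\rm(i)] If an owner is a free vertex $v$, then $Q$ contains two adjacent ports of $v$ or consists of the port of a flat edge at $v$. All ports of $v$ lie in $Q\cup A$.
\item[\rm(ii)] If an owner is a blossom $N$, then its hub lies in $Q$. A port at $N$ of an edge outside $F_N$ lies in $A$, or else it has a link contained in $Q$. Every edge of $F_N$ has a port at $N$. This port either lies in $Q$ together with its relay, or forms a $D$-component by itself and has its relay in $A$.
\end{itemize}
\end{lemma}
\begin{proof}
Recall that $Q$ has minimum degree at least two if $|Q|>1$.

(i) A port has at most one link, which gives the first statement. Every edge at $v$ is compatible with a given flat edge, and with at least one of any two given compatible edges. So every port of $v$ outside $Q$ has a neighbor in $Q$.

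(ii) The ports and relays of $N$ have degree at most two. If one of them lies in a $D$-component with more than one vertex, then it has two neighbors, both in that component. It follows that the hub lies in $Q$. The statement on edges outside $F_N$ follows as well, since their ports are adjacent to the hub. For the same reason, a relay in $Q$ has its port in $Q$. A relay outside $Q$ lies in $A$. By (G3), its port then exists and lies in another $D$-component, which must be a singleton.
\end{proof}

Thus no node owns two essential components, and no owner of $Q$ is dissolved. Let $K$ be the blossom created from $Q$. Let $Q^+$ consist of $Q$ together with the relays and ports described in the last alternative of (ii). In $\G[Q^+]$, these form pendant paths of length two attached to hubs. By Lemma~\ref{lem:owner},
\begin{equation}\label{eq:ports}
\text{every port at a child of $K$ lies either in $Q^+\cap D$ or in $A\setminus Q^+$.}
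\end{equation}
The lemma also shows that $F_K$ agrees with $F_N$ on $\delta(K)\cap\delta(N)$ for every child blossom $N$.

\begin{lemma}\label{lem:inside}
If an edge of $E_K$ has ports, then both lie in $Q^+$.
\end{lemma}
\begin{proof}
Suppose that one of its ports, $x$, lies in $A$. The neighbors of $x$ in its own gadget lie in $Q\cup A$. By (G3), $x$ is linked to a port $y\in D\setminus Q$. By \eqref{eq:ports}, $y$ is the end of a pendant path, and its relay $y'$ lies in $A$. Then $\{x,y'\}$ has neighbors only in the two $D$-components $Q$ and $\{y\}$, contrary to (G3).
\end{proof}

\begin{lemma}\label{lem:critical}
The set $H$ fits $K$, and $K$ is critical with respect to the potential and weights of Step~2.
\end{lemma}
\begin{proof}
Suppose $Q^+$ has $j$ pendant paths. Then it consists of $j+1$ $D$-components and $j$ relays in $A$, whose neighbors all lie in $Q^+$. By (G2), exactly one vertex of $Q^+$ is not matched by $M$ within $Q^+$. By \eqref{eq:ports} and Lemma~\ref{lem:inside}, such a vertex is of one of two kinds. It is either the port of an edge of $F_K\setminus H$, or the mate of the port of an edge of $(H\cap\delta(K))\setminus F_K$. Conversely, each of these edges gives such a vertex. So $H$ fits $K$.

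Next, $\G[Q^+]-y$ has a perfect matching for every $y\in Q^+\cap D$. If $y\in Q$, apply (G1) to $y$ and match the last edge of each pendant path. If $y$ is the end of a pendant path, apply (G1) to the hub of that path, match the hub to the relay of $y$, and treat the other pendant paths as before.

Given $e\in\delta(K)$, choose $y$ as follows.
\begin{itemize}
\item If $e\in F_K$, let $y$ be its port in $Q^+$.
\item If $e\notin F_K$ and $e$ is incident to a child blossom, let $y$ be the hub of that child.
\item If $e\notin F_K$ is incident to a child vertex $v$, and $\beta$ is given, let $y\in Q$ be a port of $v$ whose edge is flat or has a direction other than $\beta$. It exists by Lemma~\ref{lem:owner}(i).
\end{itemize}
Take a perfect matching $M'$ of $\G[Q^+]-y$. In the last two cases, also match $y$ to an additional port representing $e$. Let $I$ consist of the edges of $E_K$ that have ports and have no link in $M'$. Every port in $Q^+$ belongs to an edge of $E_K\cup F_K$, and the links of edges of $F_K$ leave $Q^+$. Together with Lemma~\ref{lem:inside}, this shows that the ports matched within their gadgets are precisely those of $I\cup(F_K\triangle\{e\})$. Hence this set fits all children, with $e$ given direction $\beta$ in the last case.

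Finally, $I$ and $H\cap E_K$ differ only in eligible edges, and these satisfy $|w|\le2$. So $I$ respects all edges of $E_K$.
\end{proof}

\subsection{Preservation of the Invariants}
No vertex of an old or new blossom moves in Step~3. Therefore weights change only on edges that are external both before and after Step~3. For such an edge $e$, and an old node or terminal $N$ at one of its ends, define
\[
\Delta_N(e)=\begin{cases}
\sigma_K(e)&\text{if $N$ becomes a child of $K$},\\
-\sigma_N(e)&\text{if $N$ is dissolved},\\
-1&\text{if $N$ moves in the direction of $e$},\\
+1&\text{if $N$ makes any other move},\\
0&\text{otherwise.}
\end{cases}
\]
By (I1), a terminal always contributes $+1$. Since $\Sigma$ is a tree, $w(e)$ changes by the sum of the contributions of its two ends, except possibly when both ends move and $\ell(e)\le1$. In this exceptional case, neither end lies in a blossom and $w(e)\le-4$, so $e$ has no port. In every case, $w(e)$ changes by at most two.

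For a vertex $x$ of $\G$, let $\chi(x)$ be $-1$, $+1$, or $0$ according as $x$ lies in $D$, $A$, or $C$.

\begin{lemma}\label{lem:sign}
Let $e$ be as above, and let $x$ be its port at $N$. Then $\Delta_N(e)\ge\chi(x)$ if $e\in H$, and $\Delta_N(e)\le\chi(x)$ if $e\notin H$.
\end{lemma}
\begin{proof}
If $N$ becomes a child of a new blossom, equality holds by \eqref{eq:ports} and the definition of $F_K$.

Suppose $N$ is a free vertex that moves to $\alpha$. Its ports of edges not having direction $\alpha$ are adjacent to a port in $D$, and hence lie in $A$. For them, equality holds. If $e$ has direction $\alpha$, then $\Delta_N(e)=-1$, which settles the case $e\notin H$. If $e\in H$, the mate of $x$ is one of those ports in $A$, so $x\in D$.

Any other free vertex has no port in $D$, and $\Delta_N(e)=0\le\chi(x)$. If $e\in H$, the mate of $x$ is not in $D$, so $x\notin A$.

Suppose $N$ is dissolved. If $e$ is not its base, then $\Delta_N(e)=1$ for $e\in H$ and $\Delta_N(e)=-1$ for $e\notin H$, so the claim is trivial. If $e$ is the base, then the base has a port, so the hub lies in $A$. For $e\notin F_N$, the port $x$ is the mate of the hub and lies in $D$. For $e\in F_N$, the relay is the mate of the hub and lies in $D$. It has at most one neighbor in $D$, so it is a singleton component, and $x\in A$. Equality holds in both cases.

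In the remaining case, $N$ is a blossom whose hub lies in $C$, and $\Delta_N(e)=0$. Neither the hub nor any of its neighbors lies in $D$. If $e\in H$, the mate of $x$ is the hub or a relay, so $x\notin A$. If $e\notin H$, then $x$ is adjacent to the hub or to the mate of the hub. Both lie in $C$, so $x\notin D$.
\end{proof}

\begin{lemma}\label{lem:invariants}
A phase preserves {\rm(I1)--(I4)}.
\end{lemma}
\begin{proof}
We only need to consider Step~3. A free vertex moves only toward the position of another vertex, and each vertex enters at most one new blossom. Vertices in blossoms do not move. This gives (I1).

\medskip\noindent\emph{Directions.}
Let $e=uv$ satisfy $w(e)\ge-2$, and suppose $e\in F_B$ for every old blossom $B$ that contains $u$ but not $v$. If $v$ moves, it lies in no blossom, and \eqref{eq:z} gives $\ell(e)\ge3$ before the move. Consequently, if $u$ does not move, the direction of $e$ at $u$ is unchanged.

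This observation applies to the edges of $H$ at a free vertex $u$. By (I3), it applies to the edges of $F_B$ for every old blossom $B$. It also applies to the edges of $F_K$ for every new blossom $K$, because these have ports and hence weight at least $-2$. The weights and directions inside a blossom do not change either. Thus the old blossoms remain critical, including those being dissolved, and the fillings in Step~3(d) exist. The new blossoms are critical by Lemma~\ref{lem:critical}. This proves (I4).

\medskip\noindent\emph{$H$ fits all nodes.}
This holds for new blossoms by Lemma~\ref{lem:critical}, and for children of dissolved blossoms by the definition of a filling. It holds for the other blossoms because $H$ is unchanged on their boundaries. For a vertex that stays free and does not move, it follows from the observation above.

Suppose that $v$ moves from $\gamma$ to $\alpha$ and is incident to $e,f\in H$. The two ports are matched to each other, so they do not both lie in $A$. Hence one edge, say $e$, has direction $\alpha$, and $f$ does not. The other end of either edge moves only if that edge has length at least three. So after the moves, $f$ has direction $\gamma$ at $v$, while $e$ is flat or has a direction other than $\gamma$. The two edges are still compatible.

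\medskip\noindent\emph{$H$ respects all external edges.}
An edge that has just become external is respected by the filling. Let $e$ be external both before and after Step~3. If $e$ is ineligible, then $w(e)\ge0$ for $e\in H$ and $w(e)\le0$ for $e\notin H$. So a change by at most two does no harm.

Suppose $e$ is eligible and has a link $xy$. The ports $x$ and $y$ are not in the same $D$-component, since otherwise $e$ would lie inside a new blossom. If $e\in H$, then $\chi(x)+\chi(y)\ge0$ by the definition of $A$, and $w(e)$ does not decrease by Lemma~\ref{lem:sign}. If $e\notin H$, then $xy\in M$, so $\chi(x)+\chi(y)=0$ by (G2), and $w(e)$ does not increase.

Suppose $e$ is eligible and incident to $T$. Then $e\notin H$, and its port is exposed and lies in $D$. The two contributions are $+1$ and at most $-1$, so $w(e)$ does not increase. Finally, the weight of an edge of $H$ incident to $T$ does not decrease, since the terminal contributes $+1$. This completes (I2).

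\medskip\noindent\emph{Invariant \rm(I3).}
The first statement was noted after \eqref{eq:ports}. For the second, let $B$ be a blossom after Step~3 and let $e\in F_B$. We may assume that $e$ is external both before and after the step. If $e\in H$, use (I2). If $e\notin H$ is eligible, its new weight is at least $-1$. Otherwise $e$ has no port, so $B$ is old. Let $N$ be the old node containing $B$. Then $e\in F_N\setminus H$, so $e$ is the base of $N$, and $N$ is dissolved. Hence $\Delta_N(e)=1$, and $w(e)$ does not decrease.
\end{proof}

\section{Extracting the Paths}\label{sec:extract}
Stop after $r\ge1$ phases. In this section, $p$ and $w$ keep their final values. Sums and counts over blossoms refer to all blossoms present at the end of the last phase, even after we dissolve them. The \emph{depth} of a blossom is the number of its ancestors in the final forest, including itself.

\begin{lemma}\label{lem:extract}
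The set $H$ can be extended to a set that respects all edges, fits all blossoms, and is the union of edge-disjoint $T$-paths, each of length $2r$ with respect to $\ell$.
\end{lemma}
\begin{proof}
We dissolve the blossoms one at a time, in nondecreasing order of depth. Whatever fillings we choose, the final $H$ respects all edges, fits all blossoms, and has degree zero or two at every inner vertex. We choose them so that no path turns back after a sequence of flat edges.

At any moment, consider the graph formed by the free vertices incident to $H$ and the flat edges of $H$ between them. Call its components \emph{plateaus}. All vertices of a plateau have the same position in $\Sigma$. We maintain the following property.
\begin{itemize}
\item[$(\star)$] Every plateau is a path, possibly a single vertex. Of the two edges of $H$ that leave it, at least one is flat or the two have different directions.
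\end{itemize}
Initially, a flat edge between free vertices has weight $-5$ and is not in $H$. So all plateaus are single vertices, and $(\star)$ follows from (I2).

Suppose we dissolve $B$, with base $e$. Let $f=uv$ be a flat edge of the extended $H$ that now joins two free vertices for the first time, where $u$ is a child of $B$. If $v\in B$, then $v$ is also a child of $B$, so $w(f)=-5$. This is impossible, since the filling respects $f$. If $f\in F_B$, then \eqref{eq:z} and $w(f)\ge-2$ give $z_v>z_u$. So $v$ lies in more blossoms than $u$ does, and hence in a blossom of greater depth than $B$. That blossom has not been dissolved, which is impossible as well. Therefore $f=e$ and $e\notin F_B$.

Thus only one situation needs care: the base $e\notin F_B$ is flat and joins a child vertex $u$ to a free vertex. Then $e$ leaves some plateau. Let $g$ be the other edge leaving that plateau. Use a $\beta$-filling, where $\beta$ is the direction of $g$, or is arbitrary if $g$ is flat. The vertex $u$ is appended to the plateau. Its second edge is flat or has a direction other than $\beta$. By the previous paragraph, that edge is not a flat edge to a free vertex. So the extended plateau satisfies $(\star)$. Every other new plateau is a single vertex that $H$ fits, and the other old plateaus are unchanged. In all other situations, any filling preserves $(\star)$.

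No edge of $H$ incident to $T$ is flat. This follows from (I1) if its inner end lay in a blossom, and from (I2) otherwise. So when all blossoms have been dissolved, every plateau is left by two nonflat edges with different directions.

Now $H$ decomposes into cycles of inner vertices and trails that start and end in $T$. Map each of them to a walk in $\Sigma$, replacing each edge by the path between the positions of its ends. By $(\star)$, this walk has positive length and never reverses at an intermediate point. As $\Sigma$ is a tree, the walk is a path with distinct ends. Hence there are no cycles, and each trail is a $T$-path. Its length is the distance $2r$ between the positions of its two terminals.
\end{proof}

\begin{lemma}\label{lem:gap}
The family $\P$ of $T$-paths given by Lemma~\ref{lem:extract} satisfies $\nu(G)-|\P|\le 7m/(2r)$.
\end{lemma}
\begin{proof}
Let $X$ be the edge set of $\nu(G)$ edge-disjoint $T$-paths. Then $\ell(X)\ge2r\,\nu(G)$ by the triangle inequality, whereas $\ell(H)=2r|\P|$.

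Let $B$ be a blossom. It contains no terminal, so both $|X\cap\delta(B)|$ and $|H\cap\delta(B)|$ are even. Since $H$ fits $B$, the number $|F_B|$ is odd, and thus $X\cap\delta(B)\ne F_B$. For every edge set $Y$, we have
\[
\sigma_B(Y)=\bigl|(Y\cap\delta(B))\triangle F_B\bigr|-|F_B|.
\]
Therefore $\sigma_B(X)\ge1-|F_B|=\sigma_B(H)$.

Since $H$ respects all edges, $w(X)-w(H)=w(X\setminus H)-w(H\setminus X)\le2m$. Using \eqref{eq:w}, we obtain
\[
2r(\nu(G)-|\P|)\le\ell(X)-\ell(H)\le w(X)-w(H)+5(|X|-|H|)\le7m.\qedhere
\]
\end{proof}

\section{Implementation and Time Complexity}\label{sec:time}
For each edge $e$, we store the sum $\sum_B\sigma_B(e)$, so that $w(e)$ and the directions of $e$ are available in constant time. With each blossom $K$, we store its vertex list, its children, and the set $F_K$. We also store the graph $\G[Q^+]$ from which it was created, together with the restriction of $M$ to that graph. Inner degrees are at most three, so these data have size $O(|K|)$. They can be recorded, and the sums updated, in $O(|K|)$ time.

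The stored matching misses exactly one vertex of $Q^+$. So the perfect matching of $\G[Q^+]-y$ needed in Lemma~\ref{lem:critical} is found by at most one augmentation. By Theorem~\ref{thm:GT}, a filling or a $\beta$-filling can thus be computed in $O(|K|)$ time, and dissolving $K$ takes $O(|K|)$ time.

In each phase, the vertex lists of the maximal blossoms identify the node containing each inner vertex in $O(m)$ time. The graph $\G$ has size $O(m)$, and Steps~1 and~2 take $O(m)$ time by Theorem~\ref{thm:GT} and Lemma~\ref{lem:block}. The blossoms created or dissolved in Step~3 are pairwise disjoint. Hence a phase takes $O(m)$ time.

In the final extraction, we keep at each end of a plateau a pointer to its other end. Then $\beta$ is found, and a plateau is extended, in constant time. By (I1), the sizes of all blossoms sum to at most $rn$. So $r$ phases and the extraction take $O(rm)$ time and space in total.

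\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Construct $G'$ by Lemma~\ref{lem:degree}, and let $m'=O(m)$ be its number of edges. Run $r=\lceil 7m'/(2\varepsilon m)\rceil=O(1/\varepsilon)$ phases on $G'$ and extract the paths. By Lemma~\ref{lem:gap}, there are at least $\nu(G)-\varepsilon m$ of them. Convert them to $T$-paths in $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:approx} with $\varepsilon=m^{-1/2}$, and then apply Theorem~\ref{thm:IY} at most $\sqrt m+1$ times. Both parts take $O(m^{3/2})$ time.
\end{proof}

The last call of the Iwata--Yokoi procedure also returns a certificate attaining the minimum in Mader's formula, and the Edmonds--Gallai type decomposition of Seb\H{o} and Szeg\H{o}~\cite{SS04}; see \cite[Section 7]{IY}. So these are obtained in $O(m^{3/2})$ time as well.

\section{Reduction from Maximum Matching}\label{sec:matching}
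The following reduction is elementary and may be folklore. Let $G_0=(W,L)$ be a graph without isolated vertices. Write $d(v)$ for its degrees and $\mu$ for its maximum matching size. Form $G$ by adding, for each $v\in W$ with $d(v)\ge2$, a terminal $t_v$ joined to $v$ by $d(v)-1$ parallel edges. Then $G$ has at most $3|L|$ edges.

\begin{proposition}
We have $\nu(G)=|L|-|W|+\mu$. If $\P$ is a maximum family of edge-disjoint $T$-paths in $G$, then every maximal matching among the edges of $L$ not used by $\P$ is a maximum matching of $G_0$.
\end{proposition}
\begin{proof}
Delete from $L$ a maximum matching, and also one edge at each vertex that it misses. At least $|L|-|W|+\mu$ edges remain, and at most $d(v)-1$ of them are incident to any vertex $v$. So the remaining edges $uv$ give edge-disjoint $T$-paths $t_u,u,v,t_v$. Hence $\nu(G)\ge|L|-|W|+\mu$.

Now let $\P$ be maximum. For $v\in W$, let $a_v$ be the number of unused edges between $v$ and $t_v$, and let $b_v$ be the number of unused edges of $L$ at $v$. The degree of $v$ in $G$ is odd, so $a_v+b_v$ is odd. A path from $t_v$ must continue along an edge of $L$, so $b_v\le a_v+1$. In particular, $a_v=0$ implies $b_v=1$.

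Let $N$ be a maximal matching among the unused edges of $L$. Charge each vertex $v$ missed by $N$ to itself if $a_v\ge1$. Otherwise charge it to the other end $u$ of its unique unused edge, which is covered by $N$. A covered vertex $u$ receives at most $b_u-1\le a_u$ charges. Thus every vertex $v$ receives at most $a_v$ charges, and
\[
|W|-2|N|\le\sum_{v\in W}a_v=2|L|-|W|-2|\P|.
\]
This gives $|\P|\le|L|-|W|+|N|$. Comparing with the lower bound proves both statements.
\end{proof}

Consequently, Mader's problem is at least as hard as maximum matching, up to a linear-time reduction. Whether it can be solved in almost-linear time remains open.

\begin{thebibliography}{99}
\small
\bibitem{Che77} B.~V. Cherkassky. A solution of a problem on multicommodity flows in a network. \emph{Ekonomika i Matematicheskie Metody}, 13:143--151, 1977.
\bibitem{CLL14} H.~Y. Cheung, L.~C. Lau, and K.~M. Leung. Algebraic algorithms for linear matroid parity problems. \emph{ACM Trans. Algorithms}, 10(3), 2014.
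\bibitem{DP14} R. Duan and S. Pettie. Linear-time approximation for maximum weight matching. \emph{J. ACM}, 61(1), 2014.
\bibitem{EJ73} J. Edmonds and E.~L. Johnson. Matching, Euler tours and the Chinese postman. \emph{Math. Program.}, 5:88--124, 1973.
\bibitem{ET75} S. Even and R.~E. Tarjan. Network flow and testing graph connectivity. \emph{SIAM J. Comput.}, 4:507--518, 1975.
\bibitem{Gab17} H.~N. Gabow. The weighted matching approach to maximum cardinality matching. arXiv:1703.03998, 2017.
\bibitem{GT85} H.~N. Gabow and R.~E. Tarjan. A linear-time algorithm for a special case of disjoint set union. \emph{J. Comput. Syst. Sci.}, 30:209--221, 1985.
\bibitem{GT91} H.~N. Gabow and R.~E. Tarjan. Faster scaling algorithms for general graph-matching problems. \emph{J. ACM}, 38:815--853, 1991.
\bibitem{HI26} K. Hamada and S. Iwata. A shortest augmenting path algorithm for linear matroid parity. arXiv:2610.03030, 2026.
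\bibitem{Hir15} H. Hirai. L-extendable functions and a proximity scaling algorithm for minimum cost multiflow problem. \emph{Discrete Optim.}, 18:1--37, 2015.
\bibitem{HP14} H. Hirai and G. Pap. Tree metrics and edge-disjoint $S$-paths. \emph{Math. Program.}, 147:81--123, 2014.
\bibitem{HLW06} S. Hoory, N. Linial, and A. Wigderson. Expander graphs and their applications. \emph{Bull. Amer. Math. Soc.}, 43:439--561, 2006.
\bibitem{HK73} J.~E. Hopcroft and R.~M. Karp. An $n^{5/2}$ algorithm for maximum matchings in bipartite graphs. \emph{SIAM J. Comput.}, 2:225--231, 1973.
\bibitem{IKN98} T. Ibaraki, A.~V. Karzanov, and H. Nagamochi. A fast algorithm for finding a maximum free multiflow in an inner Eulerian network and some generalizations. \emph{Combinatorica}, 18:61--83, 1998.
\bibitem{IK24} S. Iwata and H. Kinoshita. A faster deterministic algorithm for Mader's $\mathcal S$-path packing. arXiv:2411.18292, 2024.
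\bibitem{IY} S. Iwata and Y. Yokoi. Finding maximum edge-disjoint paths between multiple terminals. arXiv:1909.07919. Preliminary version in \emph{Proc. SODA 2020}, 1933--1944.
\bibitem{Kar97} A.~V. Karzanov. Multiflows and disjoint paths of minimum total cost. \emph{Math. Program.}, 78:219--242, 1997.
\bibitem{KPS06} J.~C.~M. Keijsper, R.~A. Pendavingh, and L. Stougie. A linear programming formulation of Mader's edge-disjoint paths problem. \emph{J. Combin. Theory Ser. B}, 96:159--163, 2006.
\bibitem{LLZ26} G.~Z. Li, J. Li, and J. Zhang. Maximum cardinality matching in $n^{2+o(1)}$ time. arXiv:2610.40591, 2026.
\bibitem{Lov76} L. Lov\'asz. On some connectivity properties of Eulerian graphs. \emph{Acta Math. Acad. Sci. Hungar.}, 28:129--138, 1976.
\bibitem{Lov80} L. Lov\'asz. Matroid matching and some applications. \emph{J. Combin. Theory Ser. B}, 28:208--236, 1980.
\bibitem{LP86} L. Lov\'asz and M.~D. Plummer. \emph{Matching Theory}. North-Holland, 1986.
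\bibitem{Mad78} W. Mader. \"Uber die Maximalzahl kantendisjunkter $A$-Wege. \emph{Arch. Math.}, 30:325--336, 1978.
\bibitem{MV80} S. Micali and V.~V. Vazirani. An $O(\sqrt{|V|}\,|E|)$ algorithm for finding maximum matching in general graphs. In \emph{Proc. FOCS 1980}, 17--27.
\bibitem{OAI26} OpenAI. Almost-linear-time maximum-cardinality matching in general graphs. Preprint, \texttt{github.com/openai/math}, September 2026.
\bibitem{Sch03} A. Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.
\bibitem{SS04} A. Seb\H{o} and L. Szeg\H{o}. The path-packing structure of graphs. In \emph{Proc. IPCO 2004}, 256--270.
\end{thebibliography}

\end{document}
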